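# Independent sets of axis-parallel segments: a short proof and the exact bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caoduro, Cslovjecsek, Pilipczuk and Węgrzycki proved that among any $n$ axis-parallel segments with no three through a point, $n/4+\Omega(\sqrt n)$ are pairwise disjoint, and that the order $\sqrt n$ is best possible. We give a short proof that obtains the lower bound by adding two inequalities. A refinement of the argument shows that the exact answer, for every $n\ge1$, is $\lceil n/4+(1+\sqrt{4n+1})/8\rceil$.

## 1. Introduction

Call a finite family of closed axis-parallel segments *admissible* if no point lies in three of them. Equivalently, its intersection graph is triangle-free. A segment consisting of one point counts as horizontal. A subfamily is *independent* if its members are pairwise disjoint, and $\alpha$ denotes the largest size of an independent subfamily. Let $f(n)$ be the minimum of $\alpha$ over admissible families of $n\ge 1$ segments.

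### Previous results

Caoduro, Cslovjecsek, Pilipczuk and Węgrzycki [2] proved that $f(n)=n/4+\Theta(\sqrt n)$. With explicit constants taken from the arguments in their arXiv version, the result reads as follows.

**Theorem 1** ([2]). *For every $n\ge1$,*
$$\frac n4+\frac{\sqrt n}{4\sqrt3}\ \le\ f(n)\ \le\ \frac n4+\frac32\sqrt n+2 .$$

Ajwani, Gajjala, Raman and Ray [1] recently gave a concise construction of $2k(2k-1)$ segments with $\alpha\le k^2$. It lowers the coefficient $3/2$ to $1/4$ for these values of $n$.

The only earlier proof of the lower bound that I know is that of [2]. It first shortens, extends and shifts the segments into a normal form, and classifies the supporting lines by parity. Three lemmas then produce independent sets from the odd lines, from one crowded line, and from the even lines. A three-case optimization combines them.

### What is new

**A simpler proof of the lower bound (Section 2).** We greedily split the segments into $p$ intersecting pairs and $s$ singles, and show
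$$2\alpha\ge p+s\qquad\text{and}\qquad 2\alpha\ge p+\sqrt p .$$
Their sum is $4\alpha\ge n+\sqrt p$.

The idea of cutting along an Erdős–Szekeres chain comes from [2]. There the chain can use only lines carrying an even number of segments, so long odd lines need a separate argument. Here it can use every pair, and the singles it ignores are paid for by the first inequality. This removes the normal form, the parity bookkeeping, the crowded-line lemma and the case analysis, with no loss in the constant.

Section 3 completes the proof of Theorem 1. It uses the construction of [2], with a shorter verification that counts points in place of their two lemmas on boxes.

**The exact value (Section 4).** The simpler argument can be made sharp.

**Theorem 2.** *Every admissible family of $n$ segments satisfies $n\le 4\alpha-2\sqrt\alpha$. Moreover, for every $n\ge1$,*
$$f(n)=\left\lceil \frac n4+\frac{1+\sqrt{4n+1}}8\right\rceil .$$

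To my knowledge this inequality is new. It shows that the examples of [1] are exactly optimal. The matching examples for general $n$ are a routine adaptation of theirs. Section 4 is not needed for Theorem 1.

### The one tool

A sequence of distinct points is an *increasing chain* if both coordinates are nondecreasing along it. It is a *decreasing chain* if $x$ is nondecreasing and $y$ is nonincreasing. The Erdős–Szekeres theorem [3] states that any $p$ distinct points in the plane contain an increasing or a decreasing chain of at least $\sqrt p$ points.

## 2. The lower bound in Theorem 1

Fix an admissible family of $n$ segments.

**Step 1: pair the segments.** On each horizontal line, process the horizontal segments as follows. Take a remaining segment whose right endpoint is leftmost, and call it a *leader*. Any other remaining segment on the line that meets it contains that endpoint, so there is at most one. If there is one, remove the two as a *pair*. Otherwise remove the leader as a *single*. Repeat until the line is empty, and treat the vertical lines in the same way.

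Suppose this gives $p$ pairs and $s$ singles, so that $n=2p+s$. The horizontal leaders are pairwise disjoint, and so are the vertical leaders. Hence
$$2\alpha\ge p+s. \tag{1}$$

**Step 2: represent each pair by a point.** For each pair choose a point common to its two members, called its *joint*. No third segment contains a joint, so the $p$ joints are distinct. We write $h$ for joints of horizontal pairs and $v$ for joints of vertical pairs.

In the pair of $h$, let $L(h)$ be a member whose right endpoint is leftmost. Its part from $h$ rightwards lies inside its partner, and therefore meets no third segment. Thus:

> $(*)$ $L(h)$ can meet segments outside its pair only strictly to the left of $h$.

Symmetrically, choose members $R(h)$, $D(v)$ and $U(v)$ that can meet segments outside their pair only strictly to the right of $h$, strictly below $v$, and strictly above $v$, respectively. It does no harm if $L(h)=R(h)$ or $D(v)=U(v)$.

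The segments $L(h)$ are pairwise disjoint. Indeed, a common point of two of them would lie to the left of both joints, so one of the two segments would pass through the other's joint. The same holds for each of $R$, $D$ and $U$.

**Step 3: cut along a chain.** We claim that
$$2\alpha\ge p+\sqrt p. \tag{2}$$
Assume $p\ge1$, and take a chain $z_1,\dots,z_c$ of $c\ge\sqrt p$ joints. After a reflection we may assume that it is increasing. Join consecutive points by straight segments. Add a ray from $z_1$ going left or down, and a ray from $z_c$ going right or up.

The resulting monotone curve $\gamma$ divides the plane into a closed upper-left side $\Gamma^+$ and a closed lower-right side $\Gamma^-$, both containing $\gamma$. By monotonicity, no point of $\Gamma^-$ is strictly northwest of a point of $\Gamma^+$, that is, both strictly above it and strictly to its left. Put
$$I=\{L(h):h\in\Gamma^+\}\cup\{D(v):v\in\Gamma^-\},$$
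$$J=\{R(h):h\in\Gamma^-\}\cup\{U(v):v\in\Gamma^+\}.$$

By $(*)$, $L(h)$ can meet $D(v)$ only if $v$ is strictly northwest of $h$. Likewise, $R(h)$ can meet $U(v)$ only if $h$ is strictly northwest of $v$. So $I$ and $J$ are independent. Every joint contributes to at least one of them, and the joints on $\gamma$ contribute to both. Hence $|I|+|J|\ge p+c$, which proves (2).

**Conclusion.** Let $\delta=4\alpha-n$. Adding (1) and (2) gives $\delta\ge\sqrt p$, and doubling (1) gives $\delta\ge s$. Since $\delta$ is a nonnegative integer,
$$n=2p+s\le 2\delta^2+\delta\le3\delta^2 .$$
Therefore $\alpha=(n+\delta)/4\ge n/4+\sqrt n/(4\sqrt3)$. ∎

## 3. The upper bound in Theorem 1

To *cut* a segment is to replace it by two closed pieces that share an endpoint.

Take the $k^2$ points $(ki+j,\ ki-j)$ with $0\le i,j<k$. No two lie on a common horizontal or vertical line. The points with a given $i$ form a decreasing chain, called block $i$, and each block lies northeast of the previous one.

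Through each point $z$ draw a horizontal and a vertical segment across a large square. Cut the first at $z+(\frac12,0)$ into left and right pieces $L_z,R_z$. Cut the second at $z+(0,\frac12)$ into lower and upper pieces $D_z,U_z$. No cut lies on a perpendicular segment, so the $4k^2$ pieces form an admissible family.

Since $L_z$ meets $D_z$, an independent set either uses at most one piece of $z$, or uses exactly two, of type $LU$, $RD$ or $RU$.

- If $w$ is northeast of $z$, then $U_z$ meets $L_w$ and $R_z$ meets $D_w$. So all points of type $LU$ lie in one block, and all points of type $RD$ lie in one block.
- If $w$ is southeast of $z$, then $R_z$ meets $U_w$. So each block has at most one point of type $RU$.

Thus at most $2k+(k-2)=3k-2$ points are used twice; for $k=1$ this bound is trivial. Hence $\alpha\le k^2+3k-2$.

For general $n$, take $k=\lceil\sqrt n/2\rceil$ and keep $n$ pieces belonging to $\lceil n/4\rceil$ of the points. Then
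$$\alpha\le\lceil n/4\rceil+3k-2\le \frac n4+\frac32\sqrt n+2 .$$
This completes the proof of Theorem 1. ∎

**Remark.** The remaining assertions of [2, Theorem 4] follow at once. The value $k^2+3k-2$ is attained by taking $LU$ throughout block $0$, $RD$ throughout block $1$ (if $k\ge2$), and, in each later block, every $R$ together with the leftmost $U$. The graph is triangle-free and has a perfect matching, so its clique covering number and fractional independence number both equal $2k^2$. Their ratios to $\alpha$ therefore tend to $2$.

## 4. The exact bound

### 4.1 Using the singles that the curve misses

Keep the notation of Section 2. Let $s_H$ and $s_V$ be the numbers of horizontal and vertical singles, and put $T=2\alpha-p$. By (1), $T\ge s$.

For a joint $z$, let $l(z)$ and $r(z)$ count the vertical singles whose line is weakly to the left and weakly to the right of $z$, respectively. Let $d(z)$ and $u(z)$ count the horizontal singles whose line is weakly below and weakly above $z$, respectively. Then
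$$l(z)+r(z)\ge s_V,\qquad d(z)+u(z)\ge s_H. \tag{3}$$

**Lemma 3.** *Every increasing chain of joints $z_1,\dots,z_c$ satisfies*
$$\max\{l(z_1),d(z_1)\}+c+\max\{r(z_c),u(z_c)\}\le T .$$
*Every decreasing chain satisfies the same inequality with $d$ and $u$ exchanged.*

*Proof.* By reflection it suffices to treat increasing chains. Form $I$ and $J$ as in Step 3, so that $|I|+|J|\ge p+c$. We now use the freedom to choose the two rays.

Suppose the ray from $z_1$ goes left. Then all of $\Gamma^+$ lies weakly above $z_1$. By $(*)$, the vertical members of $J$ meet no horizontal segment whose line is weakly below $z_1$. On each such line, replace the horizontal members of $J$ by all the leaders of that line. The set stays independent. It previously had no singles and at most one member of each pair, so it grows by at least $d(z_1)$.

If instead the ray goes down, all of $\Gamma^-$ lies weakly to the right of $z_1$. The same replacement, on the vertical lines weakly to the left of $z_1$, enlarges $J$ by at least $l(z_1)$.

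So the better choice of the first ray lets us enlarge $J$ by $\max\{l(z_1),d(z_1)\}$, whichever way the last ray goes. A half-turn of the plane exchanges the roles of $I$ and $J$. Hence the better choice of the last ray lets us enlarge $I$ by $\max\{r(z_c),u(z_c)\}$. The two enlarged sets have total size at most $2\alpha=p+T$. ∎

### 4.2 Proof that $n\le4\alpha-2\sqrt\alpha$

If $p=0$, then (1) gives $n\le2\alpha\le4\alpha-2\sqrt\alpha$. So assume $p\ge1$.

We adapt Seidenberg's labelling proof [4] of the Erdős–Szekeres theorem. For a joint $z$, define

- $\varphi(z)$ as the largest value of $\max\{l(z_1),d(z_1)\}+c$ over increasing chains of joints $z_1,\dots,z_c=z$;
- $\psi(z)$ as the largest value of $\max\{l(z_1),u(z_1)\}+c$ over decreasing chains of joints $z_1,\dots,z_c=z$.

Any two joints, suitably ordered as $z,w$, form an increasing or a decreasing chain. Appending $w$ to an optimal chain ending at $z$ gives $\varphi(w)>\varphi(z)$ or $\psi(w)>\psi(z)$. So the $p$ labels $(\varphi,\psi)$ are distinct.

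The one-point chain and Lemma 3 show that, at every joint,
$$1+\max\{l,d\}\le\varphi\le T-\max\{r,u\},$$
$$1+\max\{l,u\}\le\psi\le T-\max\{r,d\}.$$
Adding and subtracting these bounds, and using (3), we get
$$s_H+2\le\varphi+\psi\le2T-s_H,\qquad |\varphi-\psi|\le T-s_V-1 .$$

Put $A=T-s_H$ and $B=T-s_V$. The $p$ distinct points $(\varphi+\psi,\varphi-\psi)$ lie in a rectangular array of $(2A-1)\times(2B-1)$ integer points; in particular $A,B\ge1$. Each of these $p$ points has two coordinates of equal parity, so they all have the same chessboard colour. Therefore
$$p\le\frac{(2A-1)(2B-1)+1}2=2AB-(A+B)+1 .$$

Since $A+B=2T-s\ge T$, it follows that $2\alpha=p+T\le2AB+1$. By integrality, $\alpha\le AB$. Finally,
$$4\alpha-n=2T-s=A+B\ge2\sqrt{AB}\ge2\sqrt\alpha .\qquad ∎$$

### 4.3 Matching examples

We use the grid composition of [1], allowing the grid to be incomplete.

Given an integer $a\ge1$, let $q=\lceil2\sqrt a\,\rceil$. Draw an array of equal squares, separated by gaps, with $\lfloor q/2\rfloor$ rows and $\lceil q/2\rceil$ columns. It has $\lfloor q^2/4\rfloor\ge a$ squares. Mark $a$ of them.

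Consider a row whose marked squares are $Q_1,\dots,Q_m$ from left to right, where $m\ge1$. Draw $m$ horizontal segments through the whole row at distinct heights. For each $i<m$, cut the $i$th segment in the gap just after $Q_i$. This gives $2m-1$ segments. Do this in every row that has a marked square, and likewise in the columns.

In total we obtain at least $4a-q$ segments. No cut lies on a perpendicular segment, so the family is admissible.

We claim that $t$ disjoint horizontal segments of one row together cross at least $t$ marked squares. If they cross all $m$, this holds because they lie at distinct heights, so $t\le m$. Otherwise they all miss some $Q_j$. Each of them is then the left piece of segment $i$ with $i<j$, or the right piece of segment $i$ with $j\le i<m$. Assign it $Q_i$ in the first case and $Q_{i+1}$ in the second. These are distinct crossed squares, which proves the claim.

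The same holds for columns. In an independent set, no square is crossed both horizontally and vertically. Summing over all rows and columns gives $\alpha\le a$.

If an integer $n$ satisfies $n\le4a-2\sqrt a$, then $n\le 4a-q$, and deleting segments gives $f(n)\le a$. Together with Section 4.2, this shows that $f(n)$ is the least positive integer $a$ with $4a-2\sqrt a\ge n$. Solving the quadratic in $\sqrt a$ turns this condition into
$$a\ge\frac n4+\frac{1+\sqrt{4n+1}}8 ,$$
which proves Theorem 2. ∎
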